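\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}

\newcommand{\B}{\mathbf{B}}
\newcommand{\MC}{\mathbf{MC}}
\newcommand{\WO}{\mathbf{WO}}
\newcommand{\Rank}{\mathbf{Rank}}
\newcommand{\TR}{\Delta_0\text{-}\mathbf{TR}}
\newcommand{\zfc}{\mathbf{ZFC}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rng}{rng}

\title{The Mostowski Collapse Lemma Implies Axiom Beta\\ for Well Orderable Sets, but Not in General}
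\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Frittaion and Genovesi derived $\Delta_0$ Transfinite Recursion from Axiom Beta over a weak set theory $\B$. They asked whether the Mostowski collapse lemma, which concerns only extensional relations, is already enough. We prove that it is enough if every set can be well ordered. In fact, over $\B$, the lemma implies Axiom Beta for all relations on well orderable sets. Without choice the answer is negative: there is a transitive, rudimentarily closed model of $\B$ in which the lemma holds and every well founded relation has a rank function, but some set has no elementary diagram. Finally, assuming that the finitely iterated sharps exist, we show that rank functions do not yield $\Delta_0$ Transfinite Recursion even when every set can be well ordered.
\end{abstract}

\section{Introduction}
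The Mostowski collapse lemma ($\MC$) provides a collapsing function for each well founded extensional relation, and Axiom Beta provides one whether or not the relation is extensional. The usual passage from the first principle to the second is to divide the relation by its bisimulation. That bisimulation is itself defined by transfinite recursion, so the argument is not available in a theory which lacks Powerset and has Separation only for $\Delta_0$ formulas. \smallskip

Frittaion and Genovesi \cite[Theorem 4.1]{FG} proved that over such a theory, called $\B$, Axiom Beta implies Elementary or $\Delta_0$ Transfinite Recursion ($\TR$). Their proof reads off truth values from the identifications made by a collapsing function, and so it depends on relations that are not extensional. At the end of \cite[Section 9]{FG} they ask whether $\MC$ would suffice. For countable sets one can appeal to the equivalence of Arithmetical Transfinite Recursion with comparability of well orders \cite[Theorem V.6.8]{Simpson}. For levels of the constructible hierarchy, Aguilera and Greenberg \cite[Lemma 10]{AG} recently showed that Axiom Beta holds as soon as every well order is isomorphic to an ordinal. There the recursion is supplied by the hierarchy. \smallskip

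Our first main result is that $\B+\MC$ proves Axiom Beta for all relations on well orderable sets (Theorem \ref{positive}). Writing $\WO$ for the statement that every set can be well ordered, we obtain
\[ \B+\WO+\MC\vdash \text{Axiom Beta}+\TR. \]
No countability, constructibility or Collection is involved. The proof turns a recursion into a system of linear equations modulo $2$, and solves the system by comparing the collapses of two extensional relations. The first step is a transfinite form of the pruning of game trees \cite{KM}. The second adapts the parity gadgets of Cai, F\"urer and Immerman \cite{CFI}, which Tor\'an \cite{Toran} used to simulate modular circuits by isomorphisms of finite graphs. Along the way we note that the theorem of \cite{FG} needs none of Finite Powerset, Infinity, Regularity and Transitive Closure (Proposition \ref{weakbase}). \smallskip

Our second main result is that $\WO$ cannot be dropped:
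\[ \B+\MC\nvdash\TR. \]
This answers the question of \cite{FG}. The countermodel (Theorem \ref{negative}) is transitive, is closed under the rudimentary functions, and has rank functions for all its well founded relations. The recursion that fails has only $\omega$ levels and takes place on a set of reals. The construction combines the symmetry arguments of the first Cohen model \cite[Section 5.3]{Jech} with a loss of one level per quantifier, an idea familiar from Steel's retagging lemma \cite{Steel}. \smallskip

Finally, we ask whether, under $\WO$, it would be enough to collapse well orders. Assuming that $0^\#,0^{\#\#},\dots$ exist, we show that it would not, even if all well founded relations are given rank functions (Theorem \ref{ranks}). Thus $V=L$ cannot be replaced by $\B+\WO$ in the lemma of Aguilera and Greenberg. This is the only result for which we go beyond $\zfc$. It does not address the similar question of Hamkins and Woodin \cite{HW} about class well orders, where the base theory includes Collection.

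\section{Preliminaries}
\begin{notation}
As in \cite{FG}, $\pair{x,y}$ is the Kuratowski pair, $(x_0,\dots,x_{n-1})$ is a finite sequence, and ${}^\frown$ is concatenation. We write $f[E]$ for the image of $E$, $f\vert_E$ for the restriction to $E$, and $\chi_E$ for the characteristic function of $E$. If $y\,R\,x$, we call $y$ a predecessor of $x$. Relations are not assumed to be transitive.
\end{notation}

\begin{defin}
The theory $\B$ of \cite{FG} consists of Extensionality, Pair, Union, Infinity, $\Delta_0$ Separation, Regularity, Transitive Closure, and Finite Powerset, the last asserting that the finite subsets of any $x$ form a set $\mathcal P_{\mathrm{fin}}(x)$. It proves that $x\times y$ and $x^{<\omega}$ exist. We let $\B_0$ be the subtheory given by Extensionality, Pair, Union, Cartesian Product and $\Delta_0$ Separation.
\end{defin}

\begin{defin}
A relation $R$ on $X$ is \emph{well founded} if each nonempty subset of $X$ has an $R$-minimal element, and \emph{extensional} if distinct points have distinct sets of predecessors. A \emph{collapsing function} and a \emph{rank function} for $R$ are functions on $X$ satisfying, respectively,
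\[ \pi(x)=\{\pi(y):y\,R\,x\},\qquad \rho(x)=\sup\{\rho(y)+1:y\,R\,x\}. \]
We consider the following principles.
\begin{enumerate}
\item Axiom Beta: each well founded relation has a collapsing function.
\item $\MC$: each well founded extensional relation has a collapsing function.
\item $\Rank$: each well founded relation has a rank function.
\end{enumerate}
\end{defin}
Over $\B$, Axiom Beta implies $\Rank$, by collapsing the transitive closure of the relation. Each of $\MC$ and $\Rank$ implies that all well orders are isomorphic to ordinals. Already $\B_0$ proves induction along well founded relations for $\Delta_0$ formulas with parameters, and all our internal inductions are of this kind. One such induction shows that the collapsing function of an extensional relation is injective.

\begin{defin}
For a relation $\prec$ on $X$ and $H\subseteq a\times X$, let $H_{\prec s}=\{\pair{c,t}\in H:t\prec s\}$. The scheme $\TR$ has an instance for each $\Delta_0$ formula $\psi(u,v,\vec p\,)$ in which $v$ occurs only to the right of $\in$. The instance says that, for all $a,\vec p$ and every well founded $\pair{X,\prec}$, some $H\subseteq a\times X$ satisfies
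\[ \forall s\in X\,\forall c\in a\,\bigl(\pair{c,s}\in H\leftrightarrow\psi(c,H_{\prec s},\vec p\,)\bigr). \]
\end{defin}

\section{Kernels}
It will be convenient to replace $\TR$ by a single recursion, that of finding the losing positions in a well founded game. The reduction is the usual one through evaluation games (compare \cite[Section 5]{FG}).

\begin{defin}
A \emph{kernel} of a relation $\prec$ on $X$ is a set $K\subseteq X$ such that
\[ \forall s\in X\,(s\in K\leftrightarrow\forall t\prec s\;t\notin K). \]
A well founded relation has at most one kernel.
\end{defin}

\begin{lemma}[$\B_0$]\label{kernel}
$\TR$ holds if and only if every well founded relation has a kernel.
\end{lemma}
\begin{proof}
Apply $\TR$ with $a=\{0\}$ to the formula $\forall z\in a\times X\,(z\notin v)$. Then $\{s:\pair{0,s}\in H\}$ is a kernel.

Conversely, fix $\psi$, $a$, $\vec p$ and $\pair{X,\prec}$. Let $E=a\cup(a\times X)\cup\{\vec p\,\}$ and $D=E\cup\bigcup E\cup\dots\cup\bigcup^kE$, where $k$ is the number of quantifiers in $\psi$. For $u\in a$ and $v\subseteq a\times X$, all quantifiers of $\psi$ may be restricted to $D$. So we may assume that $\psi$ is built from atomic formulas without $v$ and formulas $x\notin v$ by the two operations $\neg(\theta_0\vee\theta_1)$ and $\neg\exists x\in D\,\theta_0$. An assignment is a tuple giving values in $D$ to the variables of $\psi$ other than $v$. For $c\in a$, let $\tau_c$ assign $\vec p$ to the parameter variables and $c$ to all the others.

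Define a relation on a point $*$ together with all triples $\pair{s,\theta,\sigma}$, where $s\in X$, $\theta$ occurs in the construction of $\psi$, and $\sigma$ is an assignment. The point $*$ has no predecessors. Those of $\pair{s,\theta,\sigma}$ are as follows.
\begin{enumerate}
\item If $\theta$ is atomic without $v$: none if $\theta$ is true under $\sigma$, and $*$ otherwise.
\item If $\theta$ is $x\notin v$: the triple $\pair{t,\psi,\tau_c}$ if $\sigma(x)=\pair{c,t}$ with $c\in a$ and $t\prec s$, and none otherwise.
\item If $\theta$ is $\neg(\theta_0\vee\theta_1)$: the two triples $\pair{s,\theta_i,\sigma}$.
\item If $\theta$ is $\neg\exists x\in D\,\theta_0$: all $\pair{s,\theta_0,\sigma[d/x]}$ with $d\in D$.
\end{enumerate}
This relation is well founded, as one sees by minimizing first $s$ and then $\theta$. Let $K$ be its kernel and let $H=\{\pair{c,s}:\pair{s,\psi,\tau_c}\in K\}$. An external induction on $\theta$ shows that $\pair{s,\theta,\sigma}\in K$ exactly when $\theta$ is true under $\sigma$ with $v=H_{\prec s}$. Taking $\theta=\psi$ shows that $H$ is as required.
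\end{proof}

This gives a short proof of \cite[Theorem 4.1]{FG} over the weaker base. The device of truth values $\top_s$ and $\bot_s$ varying with $s$ is theirs; we only avoid unfolding it into trees.

\begin{prop}\label{weakbase}
$\B_0+\text{\upshape Axiom Beta}\vdash\TR$.
\end{prop}
\begin{proof}
Let $\pair{X,\prec}$ be well founded. For $s\in X$ and $t\prec s$ consider the equations
\begin{align*}
U_s&=\{\top_q:q\prec s\}, & U_{s,t}&=U_s\cup\{\bot_t\}, & V_{s,t}&=U_s\cup\{S_t\},\\
\top_s&=\{U_{s,q}:q\prec s\}, & \bot_s&=\top_s\cup\{U_s\}, & S_s&=\top_s\cup\{V_{s,q}:q\prec s\}.
\end{align*}
After the unions are expanded, they list the predecessors of each unknown in a well founded relation. The collapsing function of this relation solves them.

We show by induction on $s$ that $\bot_t\notin U_s$ for all $t\prec s$. Suppose $\bot_t=\top_q$ with $t,q\prec s$. By the hypothesis at $q$, each member of $\top_q$ is $U_q$ with one new element added. So these members are nonempty and none properly contains another. Since $U_t\in\bot_t$, the set $U_t$ is nonempty, and there is $r\prec t$. By the hypothesis at $t$ we get $U_t\subsetneq U_{t,r}\in\bot_t$, a contradiction.

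It follows that $U_s\notin\top_s$, so $\top_s\neq\bot_s$. A second induction shows that $S_s=\bot_s$ if $S_t=\top_t$ for some $t\prec s$, and $S_s=\top_s$ otherwise. Hence $\{s:S_s=\top_s\}$ is a kernel, and Lemma \ref{kernel} applies.
\end{proof}

\section{Extensional relations}
The collapse of an extensional relation identifies no points. We shall extract information instead from two such relations on the same domain, which turn out to be isomorphic. Each point $p$ of the given recursion is represented by two points, and the isomorphism exchanges them exactly when $p$ is in the kernel.

\begin{defin}
A relation $\lhd$ is \emph{locally linear} if, whenever $q$ and $q'$ are distinct predecessors of the same point, $q\lhd q'$ or $q'\lhd q$.
\end{defin}

\begin{lemma}[$\B+\MC$]\label{parity}
Every locally linear well founded relation has a kernel.
\end{lemma}
\begin{proof}
Let $\lhd$ be such a relation on $P$, and let $D\supseteq P$ be transitive. Form the disjoint union of $D$, two points $m_0$ and $m_1$, points $a_{p,i}$ for $p\in P$ and $i<2$, and points $b_{p,u}$ for $p\in P$ and $u$ a finite set of predecessors of $p$. All sums below are taken modulo $2$. For $\varepsilon<2$, define $R_\varepsilon$ on this set by the table
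\[
\begin{array}{c|l}
\text{point}&\text{predecessors}\\ \hline
d\in D&\text{the elements of }d\\
m_0&\text{the elements of }D\\
m_1&m_0\\
b_{p,u}&m_0,\ p,\ \text{and }a_{q,\chi_u(q)}\text{ for every }q\lhd p\\
a_{p,i}&m_1,\ p,\ \text{and every }b_{p,u}\text{ with }|u|+\varepsilon=i.
\end{array}
\]
The parity of $|u|$ is $\Delta_0$ in the parameters $P^{<\omega}$ and $2^{<\omega}$, so both relations exist.

They are well founded. Indeed, a set which meets $D\cup\{m_0,m_1\}$ has a minimal element there. In any other nonempty set we minimize $p$, and take a point $b_{p,u}$ if one is present and a point $a_{p,i}$ otherwise.

They are also extensional. The predecessors of a point determine its row in the table, using $D\notin D$ to separate the first two rows. The first row is extensional because $D$ is transitive. In the last two rows, $p$ is the only predecessor in $D$. The set $u$ is recovered from the predecessors $a_{q,1}$ of $b_{p,u}$, and $b_{p,\emptyset}$ precedes exactly one of $a_{p,0}$ and $a_{p,1}$.

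Let $\pi_0$ and $\pi_1$ be the collapsing functions. They agree on $D\cup\{m_0,m_1\}$. Put
\[ W=\{p\in P:\pi_1(a_{p,0})=\pi_0(a_{p,1})\}. \]
We prove by induction on $p$ that
\begin{enumerate}[label=(\roman*)]
\item $p\in W$ if and only if no predecessor of $p$ is in $W$;
\item $\pi_1(a_{p,i})=\pi_0(a_{p,\,i+\chi_W(p)})$ for $i<2$.
\end{enumerate}
Let $z=\{q\in W:q\lhd p\}$. By local linearity and (i) for the predecessors of $p$, the set $z$ has at most one element. By (ii) for the predecessors of $p$,
\[ \pi_1(b_{p,u})=\pi_0(b_{p,\,u\triangle z}). \]
The map $u\mapsto u\triangle z$ is a bijection from the sets of parity $i+1$ onto those of parity $i+1+|z|$. Therefore
\[ \pi_1(a_{p,i})=\pi_0(a_{p,\,i+1+|z|}). \]
As $\pi_0$ is injective, $p\in W$ if and only if $z=\emptyset$. This gives (i) and (ii) for $p$, and by (i) the set $W$ is a kernel.
\end{proof}

To reach a locally linear relation, we examine the moves of a game in a fixed order and discard those that come after the first winning move.

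\begin{lemma}[$\B$]\label{pruning}
If every locally linear well founded relation has a kernel, then so does every well founded relation on a well orderable set.
\end{lemma}
\begin{proof}
Let $\prec$ be well founded on $X$ and let $<$ well order $X$. Let $T$ be the set of nonempty $\sigma\in X^{<\omega}$ with $\sigma(i+1)\prec\sigma(i)$ whenever $i+1<|\sigma|$. For $\sigma,\tau\in T$, call $\tau$ a \emph{child} of $\sigma$ if $\tau=\sigma^\frown(x)$ for some $x$. Say that $\tau$ is \emph{left of} $\sigma$ if
\[ \tau=(\sigma\vert_i)^\frown(x)\quad\text{for some }0<i<|\sigma|\text{ and }x<\sigma(i). \]
Let $\tau\lhd\sigma$ if $\tau$ is a child of $\sigma$ or is left of $\sigma$. Note that the sequences left of $\sigma^\frown(x)$ are those left of $\sigma$ and the children $\sigma^\frown(y)$ with $y<x$.

Each predecessor of $\sigma$ has the form $(\sigma\vert_i)^\frown(x)$ with $0<i\leq|\sigma|$. Of two predecessors, the one with the lexicographically smaller pair $\pair{i,x}$ is left of the other. So $\lhd$ is locally linear.

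To see that $\lhd$ is well founded, let $\emptyset\neq Y\subseteq T$, and let $Y^*$ consist of the nonempty initial segments of members of $Y$. Consider those $\sigma\in Y^*$ which have no member of $Y^*$ left of them; these include the members of length $1$. Among them choose $\sigma$ with $\prec$-minimal last entry. If $\sigma$ had a child in $Y^*$, the least such child would contradict this choice. So $\sigma$ belongs to $Y$ and is $\lhd$-minimal there.

Let $W$ be the kernel of $\lhd$, and put $K=\{s\in X:(s)\in W\}$. Call $\sigma$ \emph{visited} if no member of $W$ is left of it. Members of $W$ and sequences of length $1$ are visited. We prove by induction on $s$ that
\[ \sigma\in W\leftrightarrow\forall t\prec s\;t\notin K\qquad\text{for all visited $\sigma$ with last entry $s$}. \]
Since $(t)$ is visited, the inductive hypothesis implies that a visited child $\sigma^\frown(t)$ is in $W$ if and only if $t\in K$. If $\sigma\in W$, then no child of $\sigma$ is in $W$, so all its children are visited, and no $t\prec s$ is in $K$. If $\sigma\notin W$, then some predecessor of $\sigma$ is in $W$. This predecessor must be a child $\sigma^\frown(t)$, and it is visited, so $t\in K$. This completes the induction, and the case $\sigma=(s)$ says that $K$ is a kernel of $\prec$.
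\end{proof}

\begin{thm}\label{positive}
$\B+\MC$ proves that every well founded relation on a well orderable set has a kernel and a collapsing function.
\end{thm}
\begin{proof}
Kernels are given by Lemmas \ref{parity} and \ref{pruning}. Let $R$ be well founded on a well ordered set $X$. On the well orderable set $3\times X\times X$, define $\prec$ by
\[ \pair{0,x',y'}\prec\pair{1,x',y},\qquad \pair{2,x,y'}\prec\pair{0,x,y}\qquad\text{whenever }y'\,R\,y, \]
\[ \pair{0,x',y'}\prec\pair{2,x,y'},\qquad \pair{1,x',y}\prec\pair{0,x,y}\qquad\text{whenever }x'\,R\,x. \]
Each step lowers one of the last two coordinates and keeps the other, so $\prec$ is well founded. Write $x\equiv y$ if $\pair{0,x,y}$ is in its kernel. Then
\[ x\equiv y\;\leftrightarrow\;(\forall x'\,R\,x\;\exists y'\,R\,y\;\,x'\equiv y')\wedge(\forall y'\,R\,y\;\exists x'\,R\,x\;\,x'\equiv y'). \]
By induction, $\equiv$ is an equivalence relation. Let $m(x)$ be the least element equivalent to $x$. On $m[X]$, let $x\,R'\,y$ if $x=m(z)$ for some $z\,R\,y$. By the last display, $R'$ is extensional, and for every $y\in X$ the $R'$-predecessors of $m(y)$ are the points $m(z)$ with $z\,R\,y$. In particular, if $y$ is $R$-minimal in $m^{-1}[Z]$, then $m(y)$ is $R'$-minimal in $Z$, so $R'$ is well founded. If $\pi$ is its collapsing function, then $\pi\circ m$ is a collapsing function for $R$.
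\end{proof}

\begin{cor}\label{equiv}
Over $\B+\WO$, the principle $\MC$ is equivalent to Axiom Beta and implies $\TR$.
\end{cor}

\section{Presentations}
From now on we work in $\zfc$. Both of our countermodels consist of sets whose membership relation can be described within a restricted family of relations. This section contains the part of the construction that they share.

Fix a limit ordinal $\Theta>\omega$ and a set $F$, possibly empty, of \emph{nodes}. The \emph{terms} are generated from the nodes and the ordinals below $\Theta$ by forming finite sequences. Nodes, ordinals and sequences are regarded as distinct kinds of terms. Products of sets of terms are formed with sequences, so relations between terms are again sets of terms. For $\lambda<\Theta$, let $U_\lambda$ be the set of terms whose ordinals are all below $\lambda$.

For a binary relation $R$, let $\rho_R(t)$ be the rank of $t$, with $\rho_R(t)=\infty$ if an infinite descending sequence starts at $t$. An embedding of one relation into another never decreases this value.

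\begin{defin}
A \emph{tame family} is a collection of sets of terms, called tame sets, with the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item The union and the difference of two tame sets are tame. Each $\lambda<\Theta$ is tame, and so is its ordering.
\item If $D$ is tame, so are $D^{<\omega}$ and $\{(\sigma,i,\sigma(i)):\sigma\in D^{<\omega},\ i<|\sigma|\}$.
\item If a structure has a tame domain and finitely many relations, all tame, then every relation defined in it by an existential formula without parameters is tame.
\item If $R$ is a tame binary relation on a tame set $D$, then $\{(t,\alpha)\in D\times\lambda:\rho_R(t)\geq\alpha\}$ is tame for each $\lambda<\Theta$, and the values of $\rho_R$ other than $\infty$ are bounded below $\Theta$.
\end{enumerate}
\end{defin}
By (T1) and induction on formulas, (T3) extends to all first order formulas. With (T2), this shows that a relation is tame whenever it is defined from tame sets by connectives, quantifiers over tame sets, and the formation and decomposition of tuples. We use this without further comment. By (T4) with $\lambda$ large, the set $\{t:\rho_R(t)=\infty\}$ is tame, and so is the graph of $\rho_R$ on its complement.

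\begin{defin}
A \emph{presentation} is a surjection $e:D\to Y$ from a tame set onto a transitive set such that $\{(s,t):e(s)\in e(t)\}$ is tame. By Extensionality, $\{(s,t):e(s)=e(t)\}$ is then tame as well. For presentations $e$ and $e'$, write $e\leq e'$ if $\rng e\subseteq\rng e'$ and $\{(t,t'):e(t)=e'(t')\}$ is tame. This is a preorder.

Given a presentation $e:D\to Y$ and tame sets $J$ and $Q\subseteq J\times D$, let $Q_j=\{t:(j,t)\in Q\}$. Define $e^Q$ on $(\{0\}\times D)\cup(\{1\}\times J)$ by
\[ e^Q(0,t)=e(t),\qquad e^Q(1,j)=e[Q_j]. \]
\end{defin}

The map $e^Q$ is a presentation and $e\leq e^Q$. Indeed, the relation $e(t)\in e^Q(s)$ is tame. All values of $e^Q$ are subsets of $Y$, so equality between them is definable from this relation. Finally, $e^Q(s)\in e^Q(s')$ holds exactly when $e^Q(s)=e^Q(0,t)$ and $e(t)\in e^Q(s')$ for some $t\in D$.

\begin{lemma}\label{model}
Let $\E$ be a $\leq$-directed collection of presentations which contains $\mathrm{id}_\lambda$ for all $\lambda<\Theta$ and is closed under $e\mapsto e^Q$. Then $M=\bigcup_{e\in\E}\rng e$ is a transitive, rudimentarily closed model of $\B+\Rank$. Moreover, relations that are well founded in $M$ are well founded.
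\end{lemma}
\begin{proof}
Let $e:D\to Y$ be in $\E$ and let $J$ be tame. We have:
\begin{enumerate}[label=(\alph*)]
\item If $Q\subseteq J\times D$ is tame, then each $e[Q_j]$ is in $M$, and so is $\{e[Q_j]:j\in J\}$.
\item If $Q\subseteq J\times D\times D$ is tame, then $\{\pair{e(s),e(t)}:(j,s,t)\in Q\}\in M$ for each $j\in J$.
\end{enumerate}
For (a), extend $e$ twice. For (b), extend it three times, adjoining first all sets $\{e(s),e(t)\}$, then all pairs $\pair{e(s),e(t)}$, and then the required relations.

Extensionality, Regularity and Infinity are clear. By (a) with $J=D^k$, every subset of $Y$ definable over $(Y,\in)$ with parameters is in $M$; in particular $Y\in M$. By directedness, any finitely many elements of $M$ lie in a single $Y$. This gives Pair, Union and $\Delta_0$ Separation. By (a) with $J=D^{<\omega}$ we get $\mathcal P_{\mathrm{fin}}(Y)\in M$, and Finite Powerset follows by $\Delta_0$ Separation. So $M$ is closed under products and contains $Y^{<\omega}$. Using this parameter, the transitive closure of any $x\in Y$ can be separated from $Y$.

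By Jensen's finite basis for the rudimentary functions \cite[Lemma 1.8]{Jensen}, rudimentary closure now reduces to closure under
\[ (x,y)\mapsto\{\{w:\pair{w,z}\in x\}:z\in y\}. \]
A single extension $e^Q$, with $J=D^2$, adjoins the inner sets for all $x,z\in Y$. For $x,y\in Y$, the outer set is definable over the range of $e^Q$, so it is in $M$.

For $\Rank$, we treat all relations in $Y$ at once. Let
\begin{equation}\label{star}
D^*=\{(i,j,t)\in D^3:e(t)\in e(i)\},\qquad (i,j,s)\,R^*\,(i,j,t)\leftrightarrow\pair{e(s),e(t)}\in e(j),
\end{equation}
where triples with different $(i,j)$ are unrelated. Both $D^*$ and $R^*$ are tame, and $\rho_{R^*}(i,j,t)$ is the rank of $e(t)$ in the relation $e(j)$ on $e(i)$. By (T4) and (a), the set of points of rank $\infty$ in this relation belongs to $M$. It has no minimal element, so it is empty if the relation is well founded in $M$. In that case, let $\lambda<\Theta$ bound the ordinal values of $\rho_{R^*}$, and take $e'\in\E$ above $e$ and $\mathrm{id}_\lambda$. By (b) for $e'$, the rank function is in $M$.
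\end{proof}

\section{On the necessity of well orderings}
Let $N$ be a countable transitive model of $\zfc^-$, formulated with Collection and $\WO$. A countable elementary submodel of $H(\aleph_1)$ will do. Let $\Theta$ be the height of $N$. Generic extensions of $N$ by set forcing are again such models, and they compute well foundedness, ranks and collapsing functions correctly.

\subsection{A generic forest}
\begin{defin}
Fix in $N$ a countable forest $F$ in which each node has a height in $\omega$ and is black or white, subject to the following conditions.
\begin{enumerate}
\item There are infinitely many roots of each height and each colour.
\item Nodes of height $0$ have no children. The children of a node of height $h+1$ have height $h$.
\item Each node of positive height has infinitely many white children. It has infinitely many black children if it is white, and none if it is black.
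\end{enumerate}
A set $S\subseteq F$ is \emph{closed} if it contains the parent of each of its members that is not a root. An \emph{$n$-map} is an injection from a closed set into $F$ which preserves heights, sends roots to roots, commutes with taking parents, and preserves the colours of nodes of height at most $n$. It is \emph{total} if its domain is $F$. An \emph{automorphism} is a permutation of $F$ which is an $n$-map for all $n$. Inverses and compositions of $n$-maps are $n$-maps.
\end{defin}

We force with finite partial functions $p:F\times\omega\to2$. The letter $c$ ranges over functions $F\times\omega\to 2$ that are generic over $N$. The \emph{support} of a term or a condition is the least closed set containing the nodes it mentions; it is finite. We write $p\vert_S$ for the restriction of $p$ to $S\times\omega$. An $n$-map acts, by renaming nodes, on the terms and conditions whose support is in its domain. If $g\in N$ is a total $n$-map, then $c^g(x,k)=c(gx,k)$ is again generic, and
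\[ p\subseteq c^g\leftrightarrow gp\subseteq c. \]

\begin{lemma}\label{extension}
Let $S\subseteq T$ be finite closed sets, let $Z\subseteq F$ be finite, and let $f$ be an $(n+1)$-map with domain $S$. Suppose $\supp p\subseteq T$ and $f(p\vert_S)\subseteq c$. Then $f$ extends to a total $n$-map $g\in N$ such that $gp\subseteq c$ and $g[T\setminus S]\cap Z=\emptyset$. If $f$ is the identity on $S$, then $g$ can be taken to be an automorphism.
\end{lemma}
\begin{proof}
Extend $f$ one node at a time, treating parents before children. Send a new node of height greater than $n$ to a white node, and a new node of height at most $n$ to a node of its own colour. There are infinitely many choices at every step. This needs checking only for a black node of height at most $n$ that is not a root. Its parent is white and has height at most $n+1$. Such a parent, whether in $S$ or not, has been sent to a white node, which has infinitely many black children.

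Thus, given any condition $q\supseteq f(p\vert_S)$, we can extend $f$ in this way to a map $g_0$ on $T$ such that $g_0[T\setminus S]$ avoids $Z\cup\supp q$. Then $q\cup g_0p$ is a condition. By genericity, some such $g_0$ satisfies $g_0p\subseteq c$. Continuing the construction in $N$ makes it total. If $f$ is the identity, we preserve all colours instead, and complete $g_0$ by a back and forth construction.
\end{proof}

\begin{defin}
An \emph{$n$-code} is a set $C\in N$ of pairs $\pair{p,t}$, where $p$ is a condition and $t$ is a term, such that whenever $\pair{p,t}\in C$:
\begin{enumerate}
\item $\supp p\subseteq\supp t$;
\item $\pair{fp,ft}\in C$ for every $n$-map $f$ with domain $\supp t$.
\end{enumerate}
Put $C[c]=\{t:\exists p\subseteq c\;\pair{p,t}\in C\}$. Fix a generic $G$. In this section a set is \emph{tame} if it equals $C[G]$ for some $n$ and some $n$-code $C$.
\end{defin}

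An $n$-code is an $m$-code for all $m\geq n$. If $C$ is an $n$-code and $g\in N$ is a total $n$-map, then applying restrictions of $g$ and $g^{-1}$ gives
\begin{equation}\label{embed}
t\in C[c^g]\leftrightarrow gt\in C[c].
\end{equation}
So if a structure $\A[c]$ is given by $n$-codes, then $g$ embeds $\A[c^g]$ into $\A[c]$. When $g$ is an automorphism, this embedding is an isomorphism. Conversely, one direction of \eqref{embed} suffices for tameness, at the cost of one level.

\begin{lemma}\label{persist}
Let $\lambda<\Theta$, and let $\varphi(t,c)$ be a formula with parameters in $N$, evaluated in $N[c]$. Suppose that $\varphi(t,c^g)$ implies $\varphi(gt,c)$ for all generic $c$, all $t\in U_\lambda$, and all total $n$-maps $g\in N$. Then $\{t\in U_\lambda:\varphi(t,G)\}$ is tame.
\end{lemma}
\begin{proof}
Suppose $p\Vdash\varphi(t,\dot c)$, and let $f$ be an $(n+1)$-map with domain $S=\supp t$. For any generic $c\supseteq f(p\vert_S)$, Lemma \ref{extension} gives a total $n$-map $g\supseteq f$ in $N$ with $p\subseteq c^g$. Then $\varphi(t,c^g)$ holds, and hence so does $\varphi(ft,c)$. Therefore $f(p\vert_S)\Vdash\varphi(ft,\dot c)$. It follows that
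\[ C=\{\pair{p,t}:t\in U_\lambda,\ \supp p\subseteq\supp t,\ p\Vdash\varphi(t,\dot c)\} \]
is an $(n+1)$-code. The case where $f$ is the identity, together with the forcing theorem, shows that $C[G]$ is the required set.
\end{proof}

\begin{cor}
The tame sets form a tame family.
\end{cor}
\begin{proof}
Choose $n$-codes for the given sets. By \eqref{embed}, membership in each of the sets required by (T1)--(T4) satisfies the hypothesis of Lemma \ref{persist}. Here we use that $g$ fixes ordinals and commutes with forming sequences, and that embeddings preserve existential formulas and lower bounds on ranks. The bound in (T4) exists because tame sets belong to $N[G]$.
\end{proof}

\subsection{Comparison}
The next lemma says that transitive sets which are presented separately can be presented together. Its proof uses that an element of one such set has at most one counterpart in another. That counterpart must then be represented in the range of the embedding \eqref{embed}.

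\begin{lemma}\label{comparison}
Let $\pi$ be a function on a tame set $D$, and let $\sim$ be a tame equivalence relation on $D$. Suppose that the image under $\pi$ of each class is transitive, and that
\[ R=\{(s,t):s\sim t\wedge\pi(s)\in\pi(t)\} \]
is tame. Then $\pi$ is a presentation.
\end{lemma}
\begin{proof}
The relation $R$ is well founded and $\pi$ is its collapsing function. The relation
\[ E=\{(s,t):s\sim t\wedge\pi(s)=\pi(t)\} \]
is tame, since it says that $s\sim t$ and that $s$ and $t$ have the same $R$-predecessors. Fix $n$-codes for $D,\sim,R,E$, and write $D_c,\sim_c,R_c,E_c$ for their values at $c$.

Some condition forces that $\sim_c$ is an equivalence relation on $D_c$, that $R_c$ is well founded, and that the two displayed equations hold for its collapsing function $\pi_c$. By Lemma \ref{extension} with $S=\emptyset$, every generic $c$ has an automorphism $a\in N$ such that $c^a$ extends this condition. The structures at $c^a$ and at $c$ are isomorphic, so these facts hold for every generic $c$.

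Fix a generic $c$ and a total $(n+1)$-map $g\in N$.

\medskip\noindent
\emph{Claim.} Suppose $s,t\in D_{c^g}$, $u\sim_c gt$, and $\pi_c(u)=\pi_c(gs)$. Then $u\,E_c\,gt'$ for some $t'\in D_{c^g}$.
\medskip

Let $S=\supp(gs)\cup\supp(gt)\subseteq g[F]$. Take $p\subseteq c$ forcing the last two hypotheses of the claim. By Lemma \ref{extension}, there is an automorphism $a\in N$ fixing $S$ pointwise such that $p\subseteq c^a$ and the term $w=au$ satisfies
\[ \supp w\cap\supp u\subseteq S. \]
The two hypotheses hold of $u$, $gs$ and $gt$ at $c^a$. Applying the isomorphism $a$, we get $w\sim_c gt$ and $\pi_c(w)=\pi_c(gs)$. Hence $u\,E_c\,w$. Choose $q\subseteq c$ such that $\pair{q,(u,w)}$ is in the code for $E$.

We now move $w$ into the range of $g$ while keeping $u$ fixed. Let $T=S\cup\supp w$. Apply Lemma \ref{extension} to the generic $c^g$, the $(n+1)$-map $g^{-1}\vert_S$, the condition $q\vert_T$, and $Z=g^{-1}[\supp u]$. Its hypothesis holds because $q\vert_S\subseteq c$. We obtain a total $n$-map $k$ such that
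\[ gk\vert_S=\mathrm{id}_S,\qquad gk(q\vert_T)\subseteq c,\qquad gk[T\setminus S]\cap\supp u=\emptyset. \]
Since $T\cap\supp u\subseteq S$, the union $f=\mathrm{id}_{\supp u}\cup gk\vert_T$ is a function. By the first and third properties it is injective, so it is an $n$-map. Also $fq\subseteq c$, because $\supp q\subseteq\supp u\cup T$. The code for $E$ contains $\pair{fq,(u,gkw)}$, so $u\,E_c\,gkw$. By \eqref{embed}, the term $t'=kw$ is in $D_{c^g}$. This proves the claim.

Consider the symmetric relation
\[ B=\{(s,t)\in D_{c^g}\times D_{c^g}:\pi_c(gs)=\pi_c(gt)\}. \]
Let $s\,B\,t$ and $s'\,R_{c^g}\,s$. Then $\pi_c(gs')\in\pi_c(gt)$, so $\pi_c(gs')=\pi_c(u)$ for some $u\,R_c\,gt$. The claim, applied to $s'$ and $t$, gives $t'$ with $u\,E_c\,gt'$. Thus $s'\,B\,t'$ and $gt'\,R_c\,gt$, and the latter means $t'\,R_{c^g}\,t$. So $B$ is a bisimulation for $R_{c^g}$, and by induction $s\,B\,t$ implies $\pi_{c^g}(s)=\pi_{c^g}(t)$. In other words,
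\[ \pi_{c^g}(s)\neq\pi_{c^g}(t)\;\rightarrow\;\pi_c(gs)\neq\pi_c(gt). \]
By Lemma \ref{persist}, $\{(s,t)\in D^2:\pi(s)\neq\pi(t)\}$ is tame, and hence so is its complement in $D^2$. Finally, $\pi(s)\in\pi(t)$ if and only if $\pi(s)=\pi(u)$ for some $u\,R\,t$.
\end{proof}

\begin{thm}\label{negative}
There is a transitive, rudimentarily closed model $M$ of $\B+\MC+\Rank$ in which some well founded relation on a set of reals, with all ranks finite, has no kernel. Thus $\TR$ and Axiom Beta fail in $M$. Moreover, for some $a\in M$ the elementary diagram $Th(a,\in)$ is not in $M$.
\end{thm}
\begin{proof}
Let $\E$ consist of all presentations. By Lemma \ref{comparison}, the disjoint union of two presentations is a presentation, so $\E$ is directed. Let $M$ be given by Lemma \ref{model}.

To verify $\MC$, fix $e\in\E$ and consider $D^*$ and $R^*$ from \eqref{star}. The set $J$ of all $(i,j)$ such that $e(j)$ is well founded and extensional on $e(i)$ is tame, by (T4). For $(i,j,t)\in D^*$ with $(i,j)\in J$, let $\pi(i,j,t)$ be the value at $e(t)$ of the collapsing function of $e(j)$ on $e(i)$. Declare two such triples equivalent if they have the same $(i,j)$. The collapse of an extensional relation is an isomorphism onto a transitive set, so the relation $R$ of Lemma \ref{comparison} is the restriction of $R^*$ to these triples. Hence $\pi$ is a presentation. Take $e'\in\E$ above $e$ and $\pi$. By (b) in the proof of Lemma \ref{model}, applied to $e'$, all these collapsing functions are in $M$. Since $M$ is correct about well foundedness, $M\models\MC$.

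For $x\in F$ let $r_x=\{k:G(x,k)=1\}$. These reals are distinct, infinite and coinfinite. The relation $\{(k,x):G(x,k)=1\}$ is tame, so the map $e_0$ on $\omega\cup F$ with $e_0(k)=k$ and $e_0(x)=r_x$ is a presentation. On $X=\{\emptyset\}\cup\{r_x:x\in F\}$, put $r_y\prec r_x$ if $y$ is a child of $x$, and $\emptyset\prec r_x$ if $x$ is white of height $0$. These conditions on nodes are preserved by $0$-maps, so they are tame, and $X$ and $\prec$ belong to $M$. All ranks in $\prec$ are finite, and its kernel is
\[ K=\{\emptyset\}\cup\{r_x:x\text{ is black}\}. \]

Suppose $K\in M$, say $K=e(u)$ with $e_0\leq e$. The set $\{(x,t):x\in F,\ r_x\in e(t)\}$ is tame; let $C$ be an $n$-code for it. Choose a black root $x\notin\supp u$ of height $n+1$, and $p\subseteq G$ with $\pair{p,(x,u)}\in C$. By genericity, there is a white root $y\notin\supp u$ of height $n+1$ such that $G(y,k)=p(x,k)$ whenever the right side is defined. The map $f$ which fixes $\supp u$ and sends $x$ to $y$ is an $n$-map, and $fp\subseteq G$. So $(y,u)\in C[G]$, that is, $r_y\in K$, a contradiction. By Lemma \ref{kernel} and Proposition \ref{weakbase}, both $\TR$ and Axiom Beta fail.

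Lastly, let $a\in M$ be a transitive set with $X$ and $\prec$ as elements. Let $\theta_0(y)$ be $y\in X$, and let $\theta_{k+1}(y)$ be $y\in X\wedge\forall z\,(z\prec y\rightarrow\neg\theta_k(z))$. If $y\in X$ has rank less than $k$ in $\prec$, then $(a,\in)\models\theta_k(y)$ exactly when $y\in K$. So $K$ is the set of $y$ which satisfy $\theta_k$ for all large $k$. It would belong to $M$ by $\Delta_0$ Separation if $Th(a,\in)$ did.
\end{proof}

\section{On the weakness of rank functions}
We now show that $\MC$ cannot be replaced by $\Rank$ in Corollary \ref{equiv}. Throughout this section we assume that the reals $x_0=\emptyset$ and $x_{n+1}=x_n^\#$ exist, as they do if there is a measurable cardinal. Let $I_n$ be the class of Silver indiscernibles for $L[x_n]$. We use the following standard facts; see \cite[Section 9]{Kanamori}.
\begin{enumerate}
\item $I_n$ is closed and unbounded, both in the ordinals and in $\omega_1$. Every element of $I_{n+1}$ is a limit point of $I_n$.
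\item Each element of $L[x_n]$ is the value of a Skolem term, with parameter $x_n$, at a finite tuple from $I_n$. A value that lies in $I_n$ is one of the arguments.
\item Every increasing map $I_n\to I_n$ extends to an elementary embedding $L[x_n]\to L[x_n]$.
\item $x_n\in L[x_{n+1}]$, and both $I_n$ and the evaluation of Skolem terms on $I_n$ are definable in $L[x_{n+1}]$.
\end{enumerate}

Fix a countable $\kappa\in\bigcap_nI_n$. Let $O_n$ be the set of elements of $I_n\cap\kappa$ which have odd index in the increasing enumeration of $I_n$, and put
\[ c=\bigcup_{n\in\omega}O_n. \]
Note that $O_n\in L[x_{n+1}]$ and that $O_n\cap I_{n+1}=\emptyset$.

\begin{defin}
Let $\Theta=\omega_1$ and $F=\emptyset$. A \emph{code} is a function $C\in\bigcup_nL[x_n]$, defined on some $U_\lambda$, which assigns to each term $t$ a finite set $s_t\subseteq\kappa$ and a family $T_t$ of subsets of $s_t$. For $d\subseteq\kappa$ let
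\[ C[d]=\{t\in U_\lambda:d\cap s_t\in T_t\}. \]
In this section the \emph{tame} sets are those of the form $C[c]$.
\end{defin}

Fix $n$, and let $b=\bigcup_{m<n}O_m\in L[x_n]$. The set $I_n\cap\kappa$ splits into consecutive \emph{blocks} of order type $\omega$. Call $d\subseteq\kappa$ \emph{balanced} if $d\setminus I_n=b$ and each block has infinitely many points both inside and outside $d$. The sets $c$ and $b\cup O_n$ are balanced.

For $z\in L[x_n]$, take a finite $a\subseteq I_n$ such that $\pair{z,b}$ is the value of a Skolem term at $a$. Let $s(z)$ consist of the points of $I_n\cap\kappa$ which lie at or below an element of $a$ in the same block. This is a finite set. By taking the least possible $a$, we make $z\mapsto s(z)$ definable in $L[x_{n+1}]$.

\begin{lemma}\label{shift}
Let $d$ and $d'$ be balanced, and let $z\in L[x_n]$ be a finite sequence of codes and terms. Suppose that $h:I_n\to I_n$ is increasing, is the identity on $s(z)\cup(I_n\setminus\kappa)$, and satisfies $\iota\in d\leftrightarrow h\iota\in d'$. Then its elementary extension $j$ fixes $z$, and for every code $C$ in $z$ and every term $t$,
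\[ t\in C[d]\leftrightarrow jt\in C[d']. \]
Such a map $h$ exists whenever $d\cap s(z)=d'\cap s(z)$.
\end{lemma}
\begin{proof}
The map $h$ fixes $a$, so $j$ fixes $z$ and $b$. If an ordinal $\xi$ is not in $I_n$, then neither is $j\xi$, by the second fact above. For such $\xi$,
\[ j\xi\in d'\leftrightarrow j\xi\in b\leftrightarrow\xi\in b\leftrightarrow\xi\in d. \]
Thus $j^{-1}[d']=d$. Since $jC=C$, the term $t$ is in the domain of $C$ exactly when $jt$ is. In that case $s_{jt}=j[s_t]$ and $T_{jt}=\{j[y]:y\in T_t\}$, and the equivalence follows.

For the last assertion, note that removing $s(z)$ from a block leaves a final segment in which $d'$ is infinite and coinfinite. So $h$ can be defined recursively as a map of each such segment into itself.
\end{proof}

\begin{lemma}
The tame sets form a tame family.
\end{lemma}
\begin{proof}
Properties (T1) and (T2) follow by combining finitely many of the tests $c\cap s_t\in T_t$ for each term. Tame sets are countable, which gives the bound in (T4).

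For (T3) and the rest of (T4), let $\vec C\in L[x_n]$ be codes for the given structure. Let $\A[d]$ be the structure obtained by evaluating them at $d$ and restricting the relations to the domain. The required set has the form $\{t\in U_\lambda:\Phi(t,\A[c])\}$. Here $\Phi$ says either that $t$ satisfies a given existential formula, or that $t=(t',\alpha)$ where $\alpha$ is below a given bound and $t'$ has rank at least $\alpha$. In both cases $\Phi$ is absolute for inner models, and is preserved by embeddings that fix $t$ and its entries.

Put $s_t=s(\vec C,t)$, and for $y\subseteq s_t$ let $d_{t,y}=((b\cup O_n)\setminus s_t)\cup y$. This set is balanced. If $y=c\cap s_t$, then by Lemma \ref{shift} each of $\A[c]$ and $\A[d_{t,y}]$ embeds into the other by a map fixing $t$ and its entries. So $\Phi$ holds of $t$ in both structures or in neither. The required set therefore has the code given by $s_t$ and
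\[ T_t=\{y\subseteq s_t:\Phi(t,\A[d_{t,y}])\}. \]
This code belongs to $L[x_{n+1}]$.
\end{proof}

\begin{thm}\label{ranks}
If $0^\#,0^{\#\#},\dots$ exist, then there is a transitive, rudimentarily closed model of $\B+\WO+\Rank$ in which $\TR$, and hence $\MC$, fails.
\end{thm}
\begin{proof}
Let $\E$ consist of the presentations obtained from some $\mathrm{id}_\lambda$ by finitely many steps $e\mapsto e^Q$. We show that any two of them have an upper bound in $\E$, by induction on the total number of steps. This is clear for two identities. Given $e^Q$ and $e_1$, take $e'\in\E$ above $e$ and $e_1$, and let
\[ Q'=\{(j,t'):\exists t\in Q_j\;e(t)=e'(t')\}. \]
Then $(e')^{Q'}$ is above $e^Q$ and $e_1$. So $\E$ is directed. Let $M$ be given by Lemma \ref{model}.

Let $e:D\to Y$ be in $\E$, with $D\subseteq U_\lambda$. The set $U_\lambda$ has a constructible well ordering, and this ordering is tame. Order the elements of $Y$ by their least representatives in $D$. The resulting well ordering is in $M$ by (b) in the proof of Lemma \ref{model}. Hence $M\models\WO$.

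The set $c$ is tame, so $c\in M$. Since $O_m\subseteq c\cap I_m\subseteq I_m$, the sets $c\cap I_m$ and $I_m$ have the same limit points below $\kappa$. Since $c\cap I_m=O_m\cup(c\cap I_{m+1})$, the limit points that belong to $c$ are exactly the elements of $c\cap I_{m+1}$. Thus
\[ H=\{\pair{\xi,m}:m\in\omega,\ \xi\in c\cap I_m\} \]
lists the finite Cantor--Bendixson derivatives of $c$. It is the unique solution of an instance of $\TR$: take $a=c$, the immediate predecessor relation on $\omega$, and the formula saying that $v$ is empty or $u$ is a limit point of the domain of $v$.

Suppose $H\in M$, say $H=e(u)$ with $\mathrm{id}_\kappa\leq e$. Then
\[ \{(\xi,m,t):\xi<\kappa,\ m<\omega,\ \pair{\xi,m}\in e(t)\} \]
has a code $C$ in some $L[x_n]$. Working with this $n$, choose $\iota_0\in O_{n+1}\setminus s(C,u)$. It is the first point of a block $\iota_0<\iota_1<\cdots$, which is therefore disjoint from $s(C,u)$. The points of this block that lie in $c$ are $\iota_0$ and the $\iota_k$ with $k$ odd. Let
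\[ h\iota_0=\iota_1,\qquad h\iota_k=\iota_{k+2}\quad(k\geq1), \]
and let $h$ be the identity on the rest of $I_n$. By Lemma \ref{shift} with $d=d'=c$, we have $\pair{\iota_0,n+1}\in H$ if and only if $\pair{\iota_1,n+1}\in H$. But $\iota_0\in c\cap I_{n+1}$, whereas $\iota_1\notin I_{n+1}$. So $H\notin M$ and $\TR$ fails. By Corollary \ref{equiv}, so does $\MC$.
\end{proof}

\begin{question}
Can $\B+\WO+\Rank\nvdash\TR$ be proved without large cardinals?
\end{question}

\begin{question}
Lemma \ref{pruning} uses a well ordering, and the usual derivation of $\WO$ from choice functions requires Powerset. Does $\B+\MC$ prove $\TR$ if one assumes only that every set of nonempty sets has a choice function?
\end{question}

\end{document}
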